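\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Gluing along branched covered cylinders:\\ the exact number of ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\wbar}{\overline{w}}
\newcommand{\Ker}{\op{Ker}}

\begin{document}
\maketitle

\begin{abstract}
Hutchings and Taubes computed the signed number of ways to glue two
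index $1$ pseudoholomorphic curves in the symplectization of a contact
3-manifold, with branched covers of $\R$-invariant cylinders allowed
between them. Their count is made on a truncation of the index $2$
moduli space, and gives no upper bound on the number of ends. We prove
that for generic $J$ this number is finite, and that gluing at elliptic
orbits involves no cancellation: the number of ends is exactly the
product of the gluing coefficients. In particular a gluing with
coefficient $1$, as in embedded contact homology, is unique. The main
tool is a transversality theorem for curves near branched covered
cylinders, valid in every index and genus. We also show that the two
curves contribute only finitely many boundary points to the compactified
moduli space, when $J$ is generic among the almost complex structures
preserved by the linearized flow along the relevant elliptic orbits.
\end{abstract}

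\section{Introduction}

This paper sharpens the gluing theorem of Hutchings and Taubes
\cite{ht1,ht2}. Items in those two papers are cited as I.$*$ and
II.$*$ respectively. We take their signed count as an input, together
with the local coordinates of \S II.2, some genericity results from
\S II.3 and \S II.4, and the orientations of \S II.9. No knowledge of
the obstruction bundle is required.

\subsection{Geometric setup}
\label{sec:setup}

Let $\lambda$ be a contact form on a closed 3-manifold $Y$, with all
Reeb orbits nondegenerate. Write $X=\R\times Y$, and let $h$ denote the
$\R$ coordinate. An almost complex structure $J$ on $X$ is {\em
admissible\/} if it is translation invariant, takes $\partial_h$ to the
Reeb vector field, and restricts to a $d\lambda$-compatible complex
structure on $\xi=\Ker(\lambda)$. We write
$\mc{M}^J(\alpha_+,\alpha_-)$ for the moduli space of possibly
disconnected $J$-holomorphic curves with ordered, asymptotically marked
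positive and negative ends at the lists of orbits $\alpha_+$ and
$\alpha_-$. ``Generic'' means belonging to a residual set. Coherent
orientations as in \S II.9.5 are fixed throughout.

A {\em gluing pair\/} (Definition I.1.9) consists of immersed index $1$
curves $U_+\in\mc{M}^J(\alpha_+,\beta_+)$ and
$U_-\in\mc{M}^J(\beta_-,\alpha_-)$ with the following properties.
\begin{itemize}
\item Neither is multiply covered, apart from unbranched covers of
$\R$-invariant cylinders.
\item Each embedded orbit has the same total multiplicity in $\beta_+$
as in $\beta_-$. When this multiplicity is nonzero, we speak of a {\em
gluing orbit}.
\item (Minimality.) Let $\gamma$ be elliptic. If the positive ends of
an index zero branched cover of $\R\times\gamma$ have the multiplicities
of the invariant cylinders over $\gamma$ in $U_+$, then so do its
negative ends. The mirror condition holds for $U_-$.
\end{itemize}
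We assume that non-multiply-covered curves are unobstructed, as they are
for generic $J$ \cite{dragnev}. Then $U_\pm$ has exactly one
non-invariant component, denoted by $u_\pm$. The negative ends of $U_+$
and the positive ends of $U_-$ will be called {\em inner ends}.

By the proof of Lemma I.1.7, a connected genus $g$ branched cover
$\Sigma$ of $\R\times\gamma$, with positive ends of multiplicities $a_i$
and negative ends of multiplicities $b_j$, has index
\begin{equation}
\label{eqn:index}
\begin{cases}
-\chi(\Sigma), & \gamma\text{ hyperbolic},\\
2g-2+2\big(\sum_i\ceil{a_i\theta}-\sum_j\floor{b_j\theta}\big), &
\gamma\text{ elliptic with angle }\theta.
\end{cases}
\end{equation}
Since $\theta$ is irrational, the quantity in parentheses is at least $1$.

A {\em breaking\/} is a holomorphic building \cite{behwz} with top level
$U_+$ and bottom level $U_-$, whose other levels are unions of index
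zero branched covers of invariant cylinders. Definition I.1.12 provides
an open subset of the index $2$ part of
$\mc{M}^J(\alpha_+,\alpha_-)/\R$ which contains all curves sufficiently
close to a breaking. We denote its closure by $\mc{N}$. This is an
oriented $1$-manifold with finitely many boundary points. By Lemma
I.1.11, every sequence in $\mc{N}$ has a subsequence converging either
in $\mc{N}$ or to a breaking. Hutchings and Taubes define
$\#G(U_+,U_-)=-\#\partial\mc{N}$. Their Theorem I.1.13 says that for
generic $J$,
\begin{equation}
\label{eqn:HT}
\#G(U_+,U_-)=\epsilon(U_+)\epsilon(U_-)\prod_\gamma c_\gamma .
\end{equation}
Here $\epsilon(U_\pm)$ is the sign of $U_\pm$, the product is over the
gluing orbits, and $c_\gamma$ is an explicit nonnegative integer. The
main theorem of \cite{ht2} is the case of one elliptic gluing orbit and
connected branched covers, with $c_\gamma$ expressed as a signed count
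of zeroes of a section of the obstruction bundle.

For hyperbolic $\gamma$, Definition I.1.14 says that $c_\gamma\neq0$
exactly when:
\begin{description}
\item{(H)} The multiplicities over $\gamma$ in $\beta_+$ and $\beta_-$
agree up to order. They are distinct if $\gamma$ is positive hyperbolic,
and odd if $\gamma$ is negative hyperbolic.
\end{description}
In that case the hyperbolic ends are ordered as in \S I.1.4.

\subsection{Statement of the main results}

Formula \eqref{eqn:HT} does not exclude that $\mc{N}$ has extra ends
with opposite signs, or even infinitely many ends or components. Our
main theorem determines $\mc{N}$ outside of a compact set. In
\S\ref{sec:length} we define a smooth function $R:\mc{N}\to(0,\infty)$
which measures the distance between the two halves of a curve. An end of
$\mc{N}$ has sign $+1$ if it is oriented towards infinity, and $-1$
otherwise.

\begin{theorem}
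\label{thm:main}
Let $J$ be generic and let $(U_+,U_-)$ be any gluing pair.
\begin{description}
\item{(a)} For $R_0$ large, $\{R\le R_0\}$ is compact, and $\{R\ge
R_0\}$ is a finite disjoint union of arcs, each of which $R$ maps
diffeomorphically onto $[R_0,\infty)$.
\item{(b)} Suppose that each hyperbolic gluing orbit, if there are any,
satisfies (H). Then $\mc{N}$ has exactly $\prod_\gamma c_\gamma$ ends,
and each of them has sign $\epsilon(U_+)\epsilon(U_-)$.
\end{description}
\end{theorem}

The hypothesis in (b) is vacuous in the setting of Theorem II.1.1. For
an example, suppose that $U_\pm$ contain no invariant cylinders, that
the hyperbolic gluing orbits have total multiplicity one, and that the
elliptic inner ends have the incoming and outgoing partitions of
embedded contact homology. Then every $c_\gamma$ is $1$, see \S I.1.7.
So for each large value of $R$ there is exactly one glued curve modulo
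translation.

The analysis behind Theorem~\ref{thm:main} needs no genericity, and no
assumption on the index, the genus, or the number of levels. It yields
the following.

\begin{theorem}
\label{thm:regular}
Let $J$ be any admissible almost complex structure, and let $v_n$ be
immersed $J$-holomorphic curves converging to a building. Suppose that
each component of the building which is not contained in an invariant
cylinder is immersed, is unobstructed, and carries no node. Then $v_n$
is unobstructed for large $n$.
\end{theorem}

The branched covers in the building are allowed to be obstructed. In
contrast, the automatic transversality criteria of Hofer, Lizan and
Sikorav \cite{hls} and Wendl \cite{wendl} require the index of $v_n$ to
be large compared to its genus.

In \S II.1.1 it is left open whether the compactified moduli space can
have infinitely many boundary points. Theorem~\ref{thm:main} does not
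quite settle this, because an end might accumulate on many breakings. We
rule this out after normalizing $J$ along the elliptic orbits. Along
such an orbit, the linearized Reeb flow preserves exactly one compatible
complex structure on $\xi$. Given a finite set $\mathbf{O}$ of embedded
elliptic orbits, let $\mc{J}_{\mathbf{O}}$ be the nonempty space of
admissible $J$ which restrict to this structure along each orbit in
$\mathbf{O}$.

\begin{theorem}
\label{thm:finite}
Let $J$ be generic in $\mc{J}_{\mathbf{O}}$, and let $(U_+,U_-)$ be a
gluing pair whose elliptic gluing orbits lie in $\mathbf{O}$. Then only
finitely many breakings are limits of sequences in $\mc{N}$.
Consequently every properly embedded half-line in $\mc{N}$ converges to
a single breaking.
\end{theorem}

We do not know whether this holds for generic $J$ without the
normalization. We also do not compute the number of ends in
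Theorem~\ref{thm:main} when (H) fails.

\subsection{Guide to the paper}

One might try to prove Theorem~\ref{thm:main} by comparing the
derivative of the obstruction section with that of its linearization.
Datta and Yao \cite{dy} obtain uniqueness of obstructed gluings of Morse
flow lines in this way. Here that looks difficult, since the zeroes of
the linearized section are not known explicitly and may move off to
infinity in the space of branched covers.

Instead we study the deformation operator of the glued curve itself. By
the adjunction formula and Serre duality, its cokernel should consist of
sections of the canonical bundle of $X$. In \S\ref{sec:estimate} we make
this precise, and find that near an invariant cylinder the dual operator
is a small perturbation of $\partial_s-L$, where $L$ is the asymptotic
operator. Although the normal bundle twists rapidly near a ramification
point, the canonical bundle does not. An integration by parts then
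bounds the dual operator from below, uniformly over all branched covers
of bounded degree. This integration by parts is the linearized energy
argument with which Fabert \cite{fabert} computed the kernel of the
linearized operator at a branched cover of a cylinder; Lemma II.5.5 is a
related uniform bound. What is new is its use for the cokernel of a
nearby immersed curve.

In \S\ref{sec:regular} we deduce Theorem~\ref{thm:regular}, and in
\S\ref{sec:ends} Theorem~\ref{thm:main}(a). In \S\ref{sec:signs} we show
that all ends have the same sign, by combining the uniform bound with
the familiar principle that automatic transversality forces positive
signs. Finally, \S\ref{sec:finite} proves Theorem~\ref{thm:finite} by
comparing the middle of the glued curve with a rational curve in
$\C^*\times\C$.

Throughout, $c$ denotes a positive constant whose value may change from
line to line.

\section{A uniform estimate near invariant cylinders}
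\label{sec:estimate}

\subsection{Local coordinates}
\label{sec:coord}

Let $\gamma$ be an embedded Reeb orbit of period $\ell$, and write
$S^1=\R/\ell\Z$. By \S II.2.1, the cylinder $\R\times\gamma$ has a
translation invariant neighborhood, which we call a {\em tube}, with
coordinates $z=s+it\in\R\times S^1$ and $w$ in a disc in $\C$, as
follows. The cylinder is $\{w=0\}$, translations act on $s$, and the
$(1,0)$-forms are spanned by
\begin{equation}
\label{eqn:forms}
dz-a\,d\zbar,\qquad dw+b\,d\zbar .
\end{equation}
Here $a$ and $b$ are functions of $(t,w)$ with $a=O(|w|)$ and
$b=\nu(t)w+\mu(t)\wbar+O(|w|^2)$. The asymptotic operator is
\[
L\rho=i\partial_t\rho+2(\nu\rho+\mu\overline{\rho}).
\]
We scale $w$ so that it trivializes $\xi|_\gamma$ unitarily. Then $\nu$
is real, and $L$ is self-adjoint and invertible on every finite cover of
$S^1$.

The discs on which $z$ is constant are $J$-holomorphic. Thus on any
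other $J$-holomorphic curve in the tube, $z$ is locally a branched
covering whose ramification points are the zeroes of $dz$, cf.\
\S II.7.2. Away from these points,
\begin{equation}
\label{eqn:graph}
\partial_{\zbar}w+a\,\partial_zw+b=0.
\end{equation}
Only finitely many orbits occur in any one argument, and we take their
tubes to be disjoint.

\subsection{The dual of the deformation operator}

Let $K=\Lambda^{2,0}T^*X$. In a tube we trivialize $K$ by the wedge
product $\Omega$ of the forms \eqref{eqn:forms}. Suppose $\nabla$ is a
real linear connection on $K$. For any smooth map $v$ from a Riemann
surface $(C,j)$ to $X$, define an operator on sections of $v^*K$ by
\[
P_v=(v^*\nabla)^{0,1}.
\]
Let $D_v$ be its transpose. This is the real linear Cauchy--Riemann
operator on $(1,0)$-forms $\omega$ with values in $v^*K^{-1}$ which is
characterized by
\[
\op{Re}\int_C\sigma\,D_v\omega=-\op{Re}\int_CP_v\sigma\wedge\omega
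\]
for all compactly supported $\sigma$.

\begin{lemma}
\label{lem:dual}
There is a translation invariant choice of $\nabla$ such that:
\begin{description}
\item{(a)} If $v$ is a $J$-holomorphic immersion, then $D_v$ is
identified with the deformation operator on the normal bundle of $v$.
\item{(b)} If $v=(z,w)$ maps into a tube, then
\[
\big|v^*\nabla\sigma-d\sigma-(-\nu\sigma+\overline{\mu}\,\overline{\sigma})d\zbar\big|
\le c\,(|w||dz|+|dw|)\,|\sigma|.
\]
\end{description}
\end{lemma}

\begin{proof}
Let $\Omega$ be a local frame for $K$. Since $\dim X=4$, there are a
unique $(0,1)$-form $A$ and a unique $(1,0)$-form $B$ with
$d\Omega=A\wedge\Omega+B\wedge\overline{\Omega}$. The $(2,1)$ part of
$d(\sigma\Omega+\overline{\sigma\Omega})$ is
$(\dbar\sigma+A\sigma+\overline{B}\overline{\sigma})\wedge\Omega$. Hence
the $(0,1)$ part of the local connection
\begin{equation}
\label{eqn:conn}
\sigma\longmapsto d\sigma+A\sigma+\overline{B}\overline{\sigma}
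\end{equation}
does not depend on the frame. Patch these connections by a translation
invariant partition of unity, using only the preferred frame in the
(slightly shrunk) tubes. This defines $\nabla$.

(a) A normal vector field $\psi$ gives a $(1,0)$-form
$\omega=v^*\iota_\psi\Omega$. This identifies the normal bundle with
$T^{1,0}C\otimes v^*K^{-1}$. Now let $v'$ be an immersion near $v$, and
$e$ a nonzero tangent vector to it. Split $Je=e'+e''$ into tangent and
normal parts. The deformation operator is, up to a constant factor, the
linearization of $v'\mapsto e''$. Since $\Omega(e,Je)=0$, we have
$\Omega(e,e')=\Omega(e'',e)$. So the deformation operator is identified
with the linearization of $v'\mapsto(v')^*\Omega$. By Cartan's formula
and the vanishing of $v^*\Omega$, the latter is
\[
d\omega+v^*\iota_\psi d\Omega=d\omega-A\wedge\omega-B\wedge\overline{\omega}.
\]
Integration by parts shows that this equals $D_v\omega$.

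(b) In a tube, $\Omega=dz\wedge dw+b\,dz\wedge d\zbar-a\,d\zbar\wedge
dw$. Differentiating, we find that along $\{w=0\}$,
\[
A=-\nu\,d\zbar,\qquad B=\mu\,dz+(\partial_{\wbar}a)\,dw .
\]
Now use \eqref{eqn:conn}.
\end{proof}

Fix translation invariant metrics on $X$ and $K$. We write $\|\cdot\|$
for the conformally invariant $L^2$ norm of a $1$-form on $C$. When $v$
is an immersion, we use the induced area form to define the $L^2_1$ norm
of a section. Suppose in addition that the ends of $v$ are
$J$-holomorphic and asymptotic to Reeb orbits. Then $P_v$ and $D_v$ are
Fredholm from $L^2_1$ to $L^2$, and the image of each is the annihilator
of the kernel of the other. In particular their indices are opposite,
and $D_v$ is surjective if and only if $P_v$ is injective.

\subsection{The estimate}

Fix a positive integer $M$.

\begin{definition}
A smooth map $v=(z,w)$ from a Riemann surface $\Sigma$ without boundary
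into a tube is {\em $\varepsilon$-thin\/} if:
\begin{description}
\item{(T1)} $dz$ has finitely many zeroes, and for all but finitely many
$s_0$, each component of $\{s=s_0\}$ is a circle which covers $S^1$ with
degree at most $M$.
\item{(T2)} $|w|\le\varepsilon$ and $|\dbar z|+|\dbar w|\le\varepsilon|dz|$.
\end{description}
\end{definition}

On a $J$-holomorphic curve, \eqref{eqn:forms} gives $\dbar
z=a\,\overline{\partial z}$ and $\dbar w=-b\,\overline{\partial z}$. So
in that case (T2) holds as soon as $|w|$ is small.

\begin{proposition}
\label{prop:thin}
There are constants $\varepsilon_0,c>0$, depending only on $M$ and the
tube, such that if $v$ is $\varepsilon_0$-thin, then the following hold
for compactly supported functions on $\Sigma$.
\begin{description}
\item{(a)} For either sign,
$\|d\rho\|+\|\rho\,dz\|\le c\,\|((\partial_s\pm L)\rho)\,dz\|$.
\item{(b)} If $v$ is an immersion, then
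$\|\sigma\|_{L^2_1}\le c\,\|P_v\sigma\|$.
\end{description}
\end{proposition}

\begin{proof}
The proof has three steps. Let $v$ be $\varepsilon$-thin with
$\varepsilon<1/2$; the constants below do not depend on $\varepsilon$.
Off the zeroes of $dz$, the pair $(s,t)$ is an oriented coordinate
system, and its conformal structure has bounded distortion with respect
to that of $\Sigma$.

{\em Step 1.\/} Write $L=i\partial_t+S(t)$ with $S$ symmetric. The
$1$-form $\langle\rho,i\,d\rho+S\rho\,dt\rangle$ is smooth on all of
$\Sigma$, including the zeroes of $dz$. Its exterior derivative is
$2\langle\partial_s\rho,L\rho\rangle\,ds\wedge dt$. By Stokes's theorem,
\[
\int_\Sigma|(\partial_s\pm L)\rho|^2\,ds\wedge dt
=\int_\Sigma\left(|\partial_s\rho|^2+|L\rho|^2\right)ds\wedge dt .
\]
On a circle covering $S^1$ with degree at most $M$, nondegeneracy gives
$\int(|\rho|^2+|\partial_t\rho|^2)dt\le c\int|L\rho|^2dt$. Integrating
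over $s$ and using (T1) proves (a).

{\em Step 2.\/} We claim that
\begin{equation}
\label{eqn:cacc}
\|\sigma\,dw\|\le c\varepsilon\left(\|d\sigma\|+\|\sigma\,dz\|\right).
\end{equation}
The form $i\,dw\wedge d\wbar=i\,d(w\,d\wbar)$ equals $|dw|^2-2|\dbar
w|^2$ times the area form. Multiply by $|\sigma|^2$, integrate by parts,
and use (T2) to get
\[
\|\sigma\,dw\|^2\le2\varepsilon^2\|\sigma\,dz\|^2
+2\varepsilon\,\|d\sigma\|\,\|\sigma\,dw\|.
\]
This implies \eqref{eqn:cacc}.

{\em Step 3.\/} Put $\sigma=i\overline{\rho}$. Then
\[
\partial_{\zbar}\sigma-\nu\sigma+\overline{\mu}\,\overline{\sigma}
=\tfrac{i}{2}\,\overline{(\partial_s-L)\rho}.
\]
So the $(0,1)$ part of
$d\sigma+(-\nu\sigma+\overline{\mu}\,\overline{\sigma})d\zbar$ is
\[
\tfrac{i}{2}\,\overline{(\partial_s-L)\rho}\;\overline{\partial z}
+(\partial_z\sigma)\,\dbar z .
\]
The second term is bounded by $c\varepsilon|d\sigma|$. Part (a),
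Lemma~\ref{lem:dual}(b) and \eqref{eqn:cacc} now give
\[
\|d\sigma\|+\|\sigma\,dz\|\le
c\|P_v\sigma\|+c\varepsilon\left(\|d\sigma\|+\|\sigma\,dz\|\right).
\]
For small $\varepsilon$ the last term can be absorbed. Finally, the
induced metric is comparable to $|dz|^2+|dw|^2$, so by \eqref{eqn:cacc}
the left side controls $\|\sigma\|_{L^2_1}$.
\end{proof}

From now on, ``thin'' means $\varepsilon_0$-thin.

\section{Transversality near a building}
\label{sec:regular}

Let $v:(C,j)\to X$ be an immersed $J$-holomorphic curve, possibly
disconnected. For $T$ large, let $C^T$ be the compact surface obtained by
deleting the $|s|>T$ part of each end. The next definition admits maps
that are not holomorphic, for the sake of \S\ref{sec:signs}.

\begin{definition}
Let $v_n:(C_n,j_n)\to X$ be immersions whose ends are $J$-holomorphic
and asymptotic to Reeb orbits. We say that they {\em approximate\/} $v$
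if there are numbers $T_n\to\infty$ and embeddings $C^{T_n}\subset C_n$
such that:
\begin{description}
\item{(A1)} On each component of $C$, suitable translates of $(v_n,j_n)$
converge to $(v,j)$ in $C^\infty_{\rm loc}$.
\item{(A2)} For some fixed $M$, $T$ and finite set of tubes, and for all
large $n$, the restriction of $v_n$ to each component of $C_n\setminus
C^T$ is thin.
\end{description}
\end{definition}

\begin{lemma}
\label{lem:approx}
Let $v_n$ be immersed $J$-holomorphic curves converging to a building.
Let $v$ be a union of immersed components of the building without nodes,
which includes every component not contained in an invariant cylinder.
Then the $v_n$ approximate $v$.
\end{lemma}

\begin{proof}
Condition (A1) is part of the definition of convergence in \cite{behwz}.
After decreasing $T_n$ and adjusting the embeddings, we may assume that
on the ends of $C$ they preserve $z$ up to translation. The projections
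of the $v_n$ to $Y$ converge uniformly. So given $\varepsilon>0$, if
first $T$ and then $n$ are large, $v_n$ maps $C_n\setminus C^T$ into the
$|w|\le\varepsilon$ parts of the tubes. On the closure of this region
$s$ is proper, and it is constant on each boundary circle. Hence (T1)
holds, with $M$ the total multiplicity of all ends of all levels of the
building. Taking $\varepsilon$ small gives (T2).
\end{proof}

Suppose now that $v$ is unobstructed of index $d$. Choose smooth,
compactly supported $(0,1)$-forms $\eta_1,\ldots,\eta_d$ with values in
$v^*K$ such that
\[
\Lambda:\Ker(D_v)\to\R^d,\qquad
\Lambda\omega=\Big(\op{Re}\int\eta_k\wedge\omega\Big)_{k=1}^d
\]
is an isomorphism. If the $v_n$ approximate $v$, then parallel transport
and projection turn $\eta_k$ into a $(0,1)$-form $\eta_{k,n}$ on $C_n$
with values in $v_n^*K$, and $\eta_{k,n}\to\eta_k$. These forms define
$\Lambda_n:\Ker(D_{v_n})\to\R^d$.

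\begin{proposition}
\label{prop:kernel}
Suppose that $v$ is unobstructed and that the $v_n$ approximate $v$.
Then for large $n$:
\begin{description}
\item{(a)} $D_{v_n}$ is surjective.
\item{(b)} If $D_{v_n}$ has index $d$, then $\Lambda_n$ is an
isomorphism. Moreover $\Lambda_n^{-1}\Lambda\phi\to\phi$ in
$C^\infty_{\rm loc}(C)$ for each $\phi\in\Ker(D_v)$.
\end{description}
\end{proposition}

Part (a) and Lemma~\ref{lem:approx} prove Theorem~\ref{thm:regular}.

\begin{proof}
For $\sigma\in L^2_1$ and $x\in\R^d$, put
$Q(\sigma,x)=P_v\sigma+\sum_kx_k\eta_k$, and define $Q_n$ likewise. The
operator $Q$ is injective: if $Q(\sigma,x)=0$, then pairing with
$\Ker(D_v)$ gives $x=0$, and $P_v$ is injective. We claim that for large
$n$,
\begin{equation}
\label{eqn:uniform}
\|\sigma\|_{L^2_1}+|x|\le c\,\|Q_n(\sigma,x)\|.
\end{equation}

If not, then along a subsequence there are $(\sigma_n,x_n)$ of norm one
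with $Q_n(\sigma_n,x_n)\to0$. Passing to a further subsequence, $x_n\to
x$, and on compact subsets of $C$ the $\sigma_n$ converge weakly in
$L^2_1$ and strongly in $L^2$ to some $\sigma\in L^2_1(C)$. Then
$Q(\sigma,x)=0$, so $\sigma=0$ and $x=0$. Thus
$\|P_{v_n}\sigma_n\|\to0$, and interior elliptic estimates show that
$\sigma_n\to0$ in $L^2_1(C^{T+1})$. Let $\chi$ be a fixed cutoff function
which is $0$ near $C^T$ and $1$ outside of $C^{T+1}$. By (A2),
Proposition~\ref{prop:thin}(b), and the density of compactly supported
sections,
\[
\|\chi\sigma_n\|_{L^2_1}\le
c\|P_{v_n}\sigma_n\|+c\|\sigma_n\|_{L^2(C^{T+1})}\longrightarrow0 .
\]
This contradicts the normalization, and proves \eqref{eqn:uniform}. In
particular $P_{v_n}$ is injective, which is (a).

In case (b), $Q_n$ has index zero, so it is invertible. If
$\omega\in\Ker(D_{v_n})$, then $\op{Re}\int
Q_n(\sigma,x)\wedge\omega=x\cdot\Lambda_n\omega$. Since $Q_n(\sigma,x)$
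is an arbitrary $L^2$ form, \eqref{eqn:uniform} gives $\|\omega\|\le
c|\Lambda_n\omega|$. So $\Lambda_n$ is an isomorphism, and
$\Lambda_n^{-1}\Lambda\phi$ is bounded in $L^2(C_n)$. By elliptic
estimates, any subsequence has a further subsequence converging in
$C^\infty_{\rm loc}(C)$ to an $L^2$ solution $\phi'$ of $D_v\phi'=0$.
Then $\phi'\in\Ker(D_v)$ and $\Lambda\phi'=\Lambda\phi$, so $\phi'=\phi$.
\end{proof}

\section{Finiteness of the number of ends}
\label{sec:ends}

Fix a gluing pair. In this section and the next, $J$ is generic in the
following sense: \eqref{eqn:HT} holds, non-multiply-covered curves are
unobstructed, and those of index at most $2$ are immersed. The last
condition is generic by Theorem II.4.1.

\subsection{Curves close to a breaking}

\begin{lemma}
\label{lem:components}
If $v_n\in\mc{N}$ converges to a breaking, then for large $n$, each
component of $v_n$ either is somewhere injective, or is an unbranched
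cover of an invariant cylinder. The second case holds for each component
whose limit includes neither $u_+$ nor $u_-$.
\end{lemma}

\begin{proof}
Choose a small ball which meets $U_\pm$ in a single embedded disc of
$u_\pm$. For large $n$, the corresponding translate of $v_n$ also meets
this ball in a single embedded disc. So a component whose limit includes
$u_\pm$ is somewhere injective.

Any other component converges to a union of index zero covers of a
cylinder $\R\times\gamma$. It therefore has zero $d\lambda$-area, and is
itself an index zero cover. If $\gamma$ is hyperbolic, it is a cylinder
by \eqref{eqn:index}. If $\gamma$ is elliptic, apply minimality to its
union with the remaining invariant cylinders of $U_+$ over $\gamma$.
This shows that its positive and negative multiplicities agree. Then
\eqref{eqn:index} again makes it a cylinder.
\end{proof}

For such a sequence, $v_n$ is thus immersed for large $n$. By
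Lemma~\ref{lem:approx}, the $v_n$ approximate $v=U_-\sqcup U_+$. The
operator $D_v$ is invertible on the invariant cylinders. Hence it is
surjective, and its kernel has a basis $(\phi_-,\phi_+)$, where
$\phi_\pm$ is the normal part of $\partial_h$ on $U_\pm$ and vanishes on
$U_\mp$. Proposition~\ref{prop:kernel}(b) gives a basis
\begin{equation}
\label{eqn:basis}
\phi_{\pm,n}=\Lambda_n^{-1}\Lambda\phi_\pm
\end{equation}
of $\Ker(D_{v_n})=T_{v_n}\mc{M}^J(\alpha_+,\alpha_-)$, with
$\phi_{\pm,n}\to\phi_\pm$ on compact sets.

\subsection{The length function}
\label{sec:length}

Let $\beta:\R\to[0,1]$ be smooth, with $\beta=0$ on $(-\infty,0]$,
$\beta=1$ on $[1,\infty)$, and $\beta'>0$ in between. For a
$J$-holomorphic curve $u$, define
\begin{equation}
\label{eqn:E}
\mc{E}(u,r)=\int_u\beta(h-r)\,d\lambda
=\mc{A}(u)-\int_u\beta'(h-r)\,dh\wedge\lambda,
\end{equation}
where $\mc{A}(u)$ is the total action of the positive ends. This is
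smooth in $(u,r)$. As $r$ increases, it goes from $\int_ud\lambda$ to
$0$. Moreover $\partial_r\mc{E}<0$ wherever $\mc{E}<\int_ud\lambda$.
Indeed, in that case a non-invariant component enters $\{h<r+1\}$. It has
a positive end, so it meets $\{r<h<r+1\}$, and $d\lambda$ is positive
almost everywhere on it.

Let $E_\pm>0$ be the $d\lambda$-area of $U_\pm$. Define smooth functions
$R_\pm$ on $\mc{M}^J(\alpha_+,\alpha_-)$ by
\[
\mc{E}(u,R_+(u))=E_+/2,\qquad \mc{E}(u,R_-(u))=E_++E_-/2 .
\]
Translating $u$ adds the same constant to both. So $R=R_+-R_-$ descends
to $\mc{N}$.

\begin{lemma}
\label{lem:dR}
If $v_n\in\mc{N}$ converges to a breaking, then $R(v_n)\to\infty$, and
the matrix of $(dR_-,dR_+)$ in the basis $(\phi_{-,n},\phi_{+,n})$
converges to the identity.
\end{lemma}

\begin{proof}
Translate $U_\pm$ so that $\mc{E}(U_\pm,0)=E_\pm/2$. Suppose that the
translates of $v_n$ by $-r_n^\pm$ converge to $U_\pm$. The second
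expression in \eqref{eqn:E} shows that
\[
\mc{E}(v_n,r_n^++r)\to\mc{E}(U_+,r),\qquad
\mc{E}(v_n,r_n^-+r)\to E_++\mc{E}(U_-,r).
\]
Hence $R_\pm(v_n)-r_n^\pm\to0$, and so $R(v_n)\to\infty$. Implicit
differentiation gives, for a tangent vector $\psi$ at $u$,
\[
dR_\pm(\psi)=\frac{\int_u\beta'(h-R_\pm)\,\iota_\psi(dh\wedge d\lambda)}
{\int_u\beta'(h-R_\pm)\,d\lambda}.
\]
For $u=v_n$, these integrands are supported in a fixed compact subset of
the domain of $U_\pm$, so we can pass to the limit. The limiting ratio
is $1$ on $\phi_\pm$ and $0$ on $\phi_\mp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a).]
A sequence in $\mc{N}$ with $R$ bounded has no subsequence converging to
a breaking. So $\{R\le R_0\}$ is compact. A sequence with $R\to\infty$
does have such a subsequence, and along it $dR\neq0$ eventually, by
Lemma~\ref{lem:dR}. Thus the critical values of $R$ are bounded. If $R_0$
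exceeds these values and the values of $R$ on $\partial\mc{N}$, then
$R:\{R\ge R_0\}\to[R_0,\infty)$ is a proper local diffeomorphism. It is
therefore a finite trivial covering.
\end{proof}

\section{The signs of the ends}
\label{sec:signs}

\subsection{Reduction to a linear statement}

\begin{proposition}
\label{prop:sign}
Suppose that each hyperbolic gluing orbit satisfies (H). Then there is a
sign $\epsilon_*$, depending only on $(U_+,U_-)$, with the following
property. If $v_n\in\mc{N}$ converges to a breaking, then for large $n$
the basis $(\phi_{-,n},\phi_{+,n})$ has sign $\epsilon_*$ with respect to
the coherent orientation.
\end{proposition}

We first explain why this suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b).]
Each end contains a sequence converging to a breaking. By
Lemma~\ref{lem:dR} and Proposition~\ref{prop:sign}, the form $dR_-\wedge
dR_+=dR_-\wedge dR$ eventually has sign $\epsilon_*$ along it. The
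quotient by $\R$ is oriented with the $\R$ direction first, so the end
has sign $\epsilon_*$. The signed count of boundary points of the compact
manifold $\{R\le R_0\}$ is zero. Hence $\#G(U_+,U_-)$ is $\epsilon_*$
times the number of ends. Now compare with \eqref{eqn:HT}.
\end{proof}

We will use three properties of the coherent orientations. Note that an
orientation of an invertible operator is simply a sign.
\begin{description}
\item{(O1)} Let $D_-,D_0,D_+$ be surjective Cauchy--Riemann operators,
such that the positive ends of each match the negative ends of the next,
and which are translation invariant far out on these ends. Let $D_\tau$
be the glued operator with necks of length $\tau$. For large $\tau$ there
is an orientation preserving isomorphism from
$\Ker(D_-)\oplus\Ker(D_0)\oplus\Ker(D_+)$ to $\Ker(D_\tau)$, which tends
to the identity on compact sets as $\tau\to\infty$. (This is the
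construction in Proposition II.9.3 and Lemma II.9.7 with the auxiliary
spaces $V$ equal to zero, together with axiom (OR2).)
\item{(O2)} If all ends are elliptic, then the coherent orientation is
obtained by deforming to a complex linear operator, through operators
with elliptic ends (Remark II.9.10). The disjoint union of such an
operator with any other has the product orientation (axiom (OR3)).
\item{(O3)} Exchanging two consecutive ends reverses the orientation only
if both have even Conley--Zehnder index. Changing an asymptotic marking
reverses it only at an even cover of a negative hyperbolic orbit
(\cite{bm}; Remark I.1.5).
\end{description}
We cannot apply (O1) to $D_{v_n}$ directly, since the middle operator
varies with $n$ in a noncompact family. The uniform estimate will allow
us to lengthen the necks with $n$ held fixed.

\subsection{Proof of Proposition~\ref{prop:sign}}

The proof has four steps. Let $C$ be the domain of $v=U_-\sqcup U_+$.

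{\em Step 1.\/} We first stretch the necks. Let $T_n\to\infty$ so slowly
that the $C^1$ distance on $C^{T_n}$ between $v$ and the translates of
$v_n$ tends to zero. Call the $T_n-1\le|s|\le T_n$ parts of the inner
ends {\em collars}. On the collars of $C_n$, the function $w$ and its
first derivatives in $s$ and $t$ tend to zero.

Let $\chi$ be a bump function of $s$, of fixed shape, which is supported
in the collars and equals $1$ near their central circles. For
$\tau\in[0,1]$, define $v_{n,\tau}$ by replacing $w$ with
$(1-\tau\chi)w$. On the collars, use the complex structure for which
$dz-a\,d\zbar$ pulls back to a $(1,0)$-form. For $\tau\ge1$, cut
$v_{n,1}$ along the central circles, move the upper piece up and the
lower piece down by $\tau-1$, and fill the gaps with unbranched covers of
$\{w=0\}$.

These operations preserve (A1), (T1), and, for large $n$, also (T2). So
for {\em every\/} choice of numbers $\tau_n\ge0$, the maps $v_{n,\tau_n}$
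approximate $v$. Their operators have index $2$. It follows from
Proposition~\ref{prop:kernel} that for $n$ large and all $\tau\ge0$, the
operator $D_{v_{n,\tau}}$ is surjective and
\begin{equation}
\label{eqn:Lambdatau}
\Lambda_n:\Ker(D_{v_{n,\tau}})\longrightarrow\R^2
\end{equation}
is an isomorphism. By continuity, the sign of \eqref{eqn:Lambdatau} does
not depend on $\tau$.

{\em Step 2.\/} As $\tau\to\infty$, the map $v_{n,\tau}$ splits into
three immersions $v_{n,-}$, $v_{n,0}$, $v_{n,+}$. Denote their operators
by $D_{n,-},D_{n,0},D_{n,+}$.

The non-inner ends of $C^T$ continue in $C_n$ as half-infinite annuli.
These are unramified, by the Riemann--Hurwitz formula. On them,
$\sup|w|$ is as small as we like when $T$ and $n$ are large, and it
controls the derivatives of $w$ by Lemma II.2.2. We can therefore
identify the domain of $v_{n,\pm}$ with that of $U_\pm$, preserving $z$
on the ends, so that after translation $v_{n,\pm}\to U_\pm$ uniformly in
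$C^1$. Use this identification to order and mark the new ends. Then
$D_{n,\pm}\to D_{U_\pm}$ in operator norm. So for large $n$ the
$D_{n,\pm}$ are surjective of index $1$, and
\begin{equation}
\label{eqn:Lambdapm}
\Lambda_n:\Ker(D_{n,-})\oplus\Ker(D_{n,+})\longrightarrow\R^2
\end{equation}
is an isomorphism with the same sign as $\Lambda$. Here
$\Ker(D_v)=\Ker(D_{U_-})\oplus\Ker(D_{U_+})$ has the direct sum
orientation.

Each component of $v_{n,0}$ is thin, so $D_{n,0}$ is surjective by
Proposition~\ref{prop:thin}(b). It has index zero, by additivity. Hence
it is invertible, and its coherent orientation is a sign
$\epsilon_{n,0}$.

{\em Step 3.\/} We claim that for large $n$, the sign $\epsilon_{n,0}$
depends only on the gluing pair. Each component of $v_{n,0}$ is a
branched cover via $z$, and the index of $D_{n,0}$ on it is given by
\eqref{eqn:index}. This index is zero. So the component has genus zero,
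and it is a cylinder if the orbit is hyperbolic.

Consider a component over an elliptic orbit. On a line bundle over a
connected genus zero surface, every index zero Cauchy--Riemann operator
$D$ whose ends all have odd Conley--Zehnder index is invertible. Indeed,
the zeroes of a nonzero kernel element count positively, while the
asymptotic winding bounds show that their total number is at most
$(\op{ind}(D)-2)/2=-1$; see \cite[Prop.\ 2.2]{wendl}. Thus the
deformation in (O2) consists of invertible operators, and the elliptic
components contribute $+1$.

On a cylinder over a hyperbolic orbit, $w$ is $C^1$-small by Lemma
II.2.2. Scaling $w$ to zero as in Step 1 is then a homotopy through thin
maps, and hence through invertible operators. We arrive at the
translation invariant operator on a union of unbranched cylinders. Its
sign depends only on which inner ends these cylinders join, and on the
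markings. By (H), any two possibilities differ by permuting ends at odd
covers of negative hyperbolic orbits, and by changing markings at orbits
which are not even covers of negative hyperbolic orbits. By (O3) the sign
is unaffected. The claim now follows from (O2) and (O3). Denote the common
value by $\epsilon_0$.

{\em Step 4.\/} Fix $n$ large and let $\tau\to\infty$. The composition
of \eqref{eqn:Lambdatau} with the isomorphism in (O1) converges to
\eqref{eqn:Lambdapm}. So for large $\tau$, the sign of
\eqref{eqn:Lambdatau} is $\epsilon_0$ times the sign of $\Lambda$. By
Step 1, the same is true at $\tau=0$. The basis $(\phi_-,\phi_+)$ has sign
$\epsilon(U_-)\epsilon(U_+)$. Therefore the basis \eqref{eqn:basis} has
sign $\epsilon_*=\epsilon_0\,\epsilon(U_-)\epsilon(U_+)$. \qed

\section{Finiteness of the set of breakings}
\label{sec:finite}

We now prove Theorem~\ref{thm:finite}. The usual proof that
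non-multiply-covered curves are generically unobstructed perturbs $J$
only near points which can be chosen off the orbits in $\mathbf{O}$. So
this property is generic in $\mc{J}_{\mathbf{O}}$, and we assume it. From
the previous sections we use only Proposition~\ref{prop:thin}(a), the
verification of thinness in Lemma~\ref{lem:approx}, and
Lemma~\ref{lem:components}. None of these requires $v_n$ to be immersed.

\subsection{Reduction to a statement about branch points}

In the tube of an orbit $\gamma\in\mathbf{O}$, rescale $z$ so that the
period is $2\pi$. Since the linearized flow is unitary, we can rotate $w$
so that
\[
L=i\partial_t+\theta,\qquad b=\tfrac{\theta}{2}w+O(|w|^2).
\]
Consider an inner end $i$ of $u_+$ or $u_-$ at the $m$-fold cover of
$\gamma$. Put $(m_i,k_i)=(m,\ceil{m\theta})$ if it belongs to $u_+$, and
$(m_i,k_i)=(-m,-\floor{m\theta})$ if it belongs to $u_-$. By Proposition
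II.2.4, there is a number $\zeta_i\in\C$ such that far out on this end,
\begin{equation}
\label{eqn:zeta}
w=(\zeta_i+o(1))\,e^{-\theta s+k_iz/m_i}.
\end{equation}
The marking is used here to lift $t$ to $\R/2\pi m\Z$.

If $v_n\in\mc{N}$ converges to a breaking, we normalize it so that $v_n$
converges to $U_-$ without translation, while its translates by $-r_n$
converge to $U_+$. Thus $r_n\to\infty$. A {\em branch point\/} of $v_n$
is a critical value of $z$ on the thin part of $v_n$.

\begin{proposition}
\label{prop:branch}
There is a nonzero Laurent polynomial $q$, depending only on the orbits
and multiplicities of the inner ends of $u_\pm$, with the following
property. Suppose that all $\zeta_i\neq0$ and that $q(\zeta)\neq0$. Then
there is a finite set $\mc{F}$ of pairs $(\varrho,z_*)$, with
$\varrho\in\R$ and $z_*$ a point on an invariant cylinder, such that
whenever $v_n$ converges to a breaking and $z_n$ is a branch point of
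$v_n$, a subsequence satisfies
\[
z_n-\varrho\,r_n\longrightarrow z_*\quad\text{for some }(\varrho,z_*)\in\mc{F}.
\]
\end{proposition}

\begin{lemma}
\label{lem:generic}
For generic $J\in\mc{J}_{\mathbf{O}}$ and every gluing pair as in
Theorem~\ref{thm:finite}, the curves $u_+$ and $u_-$ can be translated so
that all $\zeta_i\neq0$ and $q(\zeta)\neq0$.
\end{lemma}

These are proved in \S\ref{sec:rational} and \S\ref{sec:generic}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}.]
Translate $u_\pm$ as in Lemma~\ref{lem:generic}, and let $v_n$ converge
to a breaking. Each intermediate level is the limit of translates of
$v_n$ by some numbers $-h_n$. By stability the level has a branch point,
and each of its branch points is a limit of translated branch points of
$v_n$. By Proposition~\ref{prop:branch}, after passing to a subsequence
and translating the level, we can take $h_n=\varrho r_n$. Since
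$r_n\to\infty$, all branch points of this level correspond to the same
$\varrho$. So they all lie in the fixed finite set of points $z_*$.

The degrees of the covers and the number of levels are bounded in terms
of the inner ends. There are finitely many covers of bounded degree with
branch points in a given finite set, and finitely many ways to match and
mark their ends. So there are finitely many limits. For the last
assertion, the limit set of a half-line in the compactified moduli space
is nonempty and connected, and we have shown that it is finite.
\end{proof}

\subsection{Comparison with a rational curve}
\label{sec:rational}

We prove Proposition~\ref{prop:branch} in five steps. Assume that all
$\zeta_i\neq0$; the polynomial $q$ is specified in Step 5. We mostly omit
the subscript $n$, and $o(1)$ refers to the limit $n\to\infty$. The
number $r_n$ is rescaled together with $z$.

{\em Step 1.\/} We begin by locating the zeroes of $w$. For an end $i$
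as in \eqref{eqn:zeta}, put $s_i=r_n$ if it belongs to $u_+$, and $s_i=0$
if it belongs to $u_-$. Let
\[
w_i=\zeta_i\,e^{-\theta(s-s_i)+k_i(z-s_i)/m_i}.
\]
Take collars $T_n-1\le|s-s_i|\le T_n$ on the inner ends of $u_\pm$, with
$T_n\to\infty$ so slowly that $w=w_i(1+o(1))$ on them. Cut $C_n$ along
the boundary circles of the collars which face $u_\pm$. We do not cut
along the invariant cylinders of $U_\pm$.

Let $\Sigma'$ be the piece containing a ramification point over $z_n$.
It lies in a tube, and $\sup_{\Sigma'}|w|\to0$. Attaching half-cylinders
to its boundary circles gives a branched cover $z:\Sigma\to\R\times
S^1$, and we give $\Sigma$ the pullback complex structure. This cover has
index zero, by additivity. By \eqref{eqn:index} the orbit is elliptic,
$\Sigma$ has genus zero, and its multiplicities satisfy
\begin{equation}
\label{eqn:kappa}
\textstyle\sum_i\ceil{a_i\theta}-\sum_j\floor{b_j\theta}=1 .
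\end{equation}
Count the multiplicities of negative ends negatively. Then
\eqref{eqn:kappa} implies:
\begin{description}
\item{($*$)} No nonempty proper subset of the ends of $\Sigma$ has total
multiplicity zero.
\end{description}
Indeed, such a subset and its complement would each contribute at least
$1$ to \eqref{eqn:kappa}.

Passing to a subsequence, the boundary circles of $\Sigma'$ correspond to
a fixed set of inner ends, which we label $1,\ldots,N$. By
Lemma~\ref{lem:components}, $N\ge1$, so $w\not\equiv0$. The surface
$\Sigma'$ may also have punctures. At a puncture, $w$ is asymptotic to a
nonzero decaying eigenmode of $\partial_s+L$, see \cite{hwz,siefring}. So
at a puncture of multiplicity $m$, its winding number is at most
$\floor{m\theta}$ if the puncture is positive, and at least
$\ceil{m\theta}$ if it is negative. The winding numbers on the boundary
circles are those of the $w_i$. By \eqref{eqn:kappa}, the algebraic
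number of zeroes of $w$ is thus at most one minus the number of
punctures. All zeroes count positively. This leaves two cases:
\begin{itemize}
\item $\Sigma'$ has no puncture, and $w$ has exactly one zero, which is
simple.
\item $\Sigma'$ has one puncture, where the winding bound is attained, and
$w$ has no zero.
\end{itemize}
Denote the zero or the puncture by $x_0$. Since $\Sigma$ is ramified, it
has at least three ends, so $N\ge2$.

{\em Step 2.\/} We next show that $w$ decays away from the collars. Let
$\delta(s)$ be the distance from $s$ to the set of (at most two) values
of $s$ on $\partial\Sigma'$. Let $\chi$ be a cutoff function of fixed
shape which is $0$ near $\partial\Sigma'$ and $1$ off the collars. For
$\kappa>0$ smaller than the decay rate at a possible puncture, put
$\rho=\chi e^{\kappa\delta}w$. By \eqref{eqn:graph},
\[
|(\partial_s+L)w|\,|dz|\le c|w|\,(|w||dz|+|dw|).
\]
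Since $w\to0$ on the collars, it follows that
\[
\|((\partial_s+L)\rho)\,dz\|\le
c(\kappa+\sup|w|)\left(\|d\rho\|+\|\rho\,dz\|\right)+o(1).
\]
Proposition~\ref{prop:thin}(a) applies to $\rho$ by approximation. With
$\kappa$ fixed sufficiently small, it gives $\|d\rho\|+\|\rho\,dz\|\to0$.
On the collars $dw\to0$, by Lemma II.2.2. So if $S_p$ denotes the part of
$\Sigma$ where $p\le s\le p+1$, then summing a geometric series gives
\begin{equation}
\label{eqn:decay}
\sum_{p\in\Z}\left(\|w\,dz\|_{S_p\cap\Sigma'}+\|dw\|_{S_p\cap\Sigma'}\right)
\longrightarrow0 .
\end{equation}

{\em Step 3.\/} Identify the compactification of $\Sigma$ with
$\C\cup\{\infty\}$, with coordinate $x$. Let $x_i$ be the point
corresponding to the end $i$, and arrange that $x_0=\infty$, $x_1=0$ and
$x_2=1$. Then $Z=e^z$ is a rational function. Together with a second
rational function $F$, we write it as
\begin{equation}
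\label{eqn:ZF}
Z=Z_0\prod_{i=1}^N(x-x_i)^{-m_i},\qquad F=F_0\prod_{i=1}^N(x-x_i)^{-k_i},
\end{equation}
where $Z_0\in\C^*$ is determined and $F_0\in\C^*$ is chosen below.

Fix $i\in\{2,\ldots,N\}$, and let $y=(x-x_i)/(x-x_1)$. We claim that
\begin{equation}
\label{eqn:slab}
\|dy/y\|_{S_p}\le c,
\end{equation}
with $c$ independent of $n$ and $p$. It is enough to show that on $S_p$,
the values of $\log|y|$ lie in a set of bounded measure. If $y'$ is a
puncture with $\big|\log|y|-\log|y'|\big|\ge1$, then
$\log|y-y'|=\max(\log|y|,\log|y'|)+O(1)$. Remove an interval of length $2$
centered at each finite value of $\log|y'|$. On each remaining interval,
factoring $Z$ in the coordinate $y$ shows that
\[
s=\log|Z|=-m\log|y|+\text{const}+O(1).
\]
Here $m$ is the total multiplicity of the punctures with $|y'|<|y|$. This
set of punctures contains $y'=0$ and omits $y'=\infty$. So $m$ is a
nonzero integer by ($*$), and \eqref{eqn:slab} follows.

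{\em Step 4.\/} We now compare $w$ with $F$. Let $\widetilde{w}$ equal
$w$ on $\Sigma'$ off the collars, $w_i\exp(\chi\log(w/w_i))$ on the
$i^{th}$ collar, and $w_i$ on the attached half-cylinder. The function
$e^{\theta s}\widetilde{w}/F$ extends to a continuous nonvanishing
function on $\C$, which is holomorphic near $x_1,\ldots,x_N$. Let $g$ be
a logarithm of it, and choose $F_0$ so that $g(x_1)=0$.

The function $g$ is bounded near $x_0$. If $x_0$ is a puncture, this
follows from the asymptotics in Step 1 and \eqref{eqn:kappa}. If $x_0$ is
a zero of $w$, then $F$ has a simple zero there by \eqref{eqn:kappa}.
Moreover $a$ and $b$ vanish at $x_0$. So in a holomorphic coordinate $f$
on $C_n$ centered at $x_0$, the leading Taylor terms of $w$ and
$z-z(x_0)$ are nonzero multiples of $f$ and of a power of $f$. It follows
that $w/F$ has a nonzero limit.

Dividing \eqref{eqn:graph} by $w$ and using $a=O(|w|)$, we obtain
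\[
|\dbar\log(e^{\theta s}w)|\le c\,(|w||dz|+|dw|).
\]
This bounds $\dbar g$ on $\Sigma'$, except for the term
$\log(w/w_i)\,\dbar\chi$ on the collars, which tends to zero. Off
$\Sigma'$ we have $\dbar g=0$. By Stokes's theorem, \eqref{eqn:decay} and
\eqref{eqn:slab},
\[
2\pi|g(x_i)-g(x_1)|=\Big|\int_\Sigma\dbar g\wedge\frac{dy}{y}\Big|
\le c\sum_p\|\dbar g\|_{S_p}\longrightarrow0 .
\]
Let $Y_i\in\C^*$ be the value of $F^{m_i}Z^{-k_i}$ at $x_i$. Near $x_i$
we have $F=e^{\theta s}w_ie^{-g}$. We conclude that
\begin{equation}
\label{eqn:Y}
Y_i=\zeta_i^{m_i}e^{\vartheta_ir_n}(1+o(1)),
\end{equation}
where $\vartheta_i=m_i\theta-k_i$ for an end of $u_+$, and $\vartheta_i=0$
for an end of $u_-$.

{\em Step 5.\/} The rest is algebra. The parameters
$(Z_0,F_0,x_3,\ldots,x_N)$ in \eqref{eqn:ZF} range over a variety of
dimension $N$, on which the $Y_i$ are regular functions. Each $Z$ has
finitely many critical values. So the tuples $(Y_1,\ldots,Y_N,W)$, with
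$W\in\C^*$ a critical value of $Z$, form a constructible subset of
$\C^{N+1}$ of dimension at most $N$. Hence they satisfy a nonzero
polynomial equation
\begin{equation}
\label{eqn:poly}
\textstyle\sum_l\Phi_l(Y_1,\ldots,Y_N)\,W^l=0,
\end{equation}
depending only on the pairs $(m_i,k_i)$. We sum only over those $l$ with
$\Phi_l\neq0$.

Give $Y_i$ the weight $\vartheta_i$. Let $e_l$ be the largest weight of a
monomial of $\Phi_l$. Let $q_l(\zeta)$ be the sum of the terms of this
weight, evaluated at $Y_i=\zeta_i^{m_i}$; it is a nonzero Laurent
polynomial. Define $q$ to be the product of the $q_l$, over all $l$ and
all sets of at least two inner ends of $u_\pm$ lying over a common
elliptic orbit. If $q(\zeta)\neq0$, then \eqref{eqn:Y} gives
\[
\Phi_l(Y_1,\ldots,Y_N)=q_l(\zeta)\,e^{e_lr_n}(1+o(1)).
\]

Now take $W=W_n=e^{z_n}$ in \eqref{eqn:poly}. Pass to a subsequence along
which all ratios of the numbers $e^{e_lr_n}|W_n|^l$ converge in
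$[0,\infty]$. Let $I$ be the set of $l$ for which this number has the
largest order. Since the sum \eqref{eqn:poly} vanishes, $I$ has at least
two elements. Hence there is a unique $\varrho$ for which $e_l+l\varrho$
is constant on $I$, and $|W_n|e^{-\varrho r_n}$ has a finite nonzero
limit. Along a further subsequence, $W_ne^{-\varrho r_n}$ converges to a
nonzero root of $\sum_{l\in I}q_l(\zeta)W^l$. There are finitely many
choices of the set of ends, of $I$, and of the root. This proves
Proposition~\ref{prop:branch}. \qed

\subsection{Genericity of the asymptotic coefficients}
\label{sec:generic}

For a single curve, Lemma~\ref{lem:generic} is essentially Lemma II.3.10.
We treat both curves at once by using exponential weights, a method due
to Wendl; see Remark II.3.3.

\begin{proof}[Proof of Lemma~\ref{lem:generic}.]
Consider the space of triples $(J,u_+,u_-)$, where
$J\in\mc{J}_{\mathbf{O}}$, and $u_\pm$ are connected, immersed,
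non-multiply-covered, unobstructed index $1$ curves modulo translation.
This space is second countable, and it projects to $\mc{J}_{\mathbf{O}}$
by a local homeomorphism. The $\zeta_i$ depend continuously on the curves,
so the desired condition is open. It is enough to show that it is dense.

Given a triple, let $u=u_+\sqcup u_-$. If $u_+$ and $u_-$ are translates
of each other, make them equal and let $u=u_+$ instead. We use variations
$\dot{J}$ which vanish near $\mathbf{O}$ and near the asymptotic orbits of
$u$. A corresponding first order deformation of $u$ is a normal field
$\psi$ with $D_u\psi=\dot{J}_u$, where $\dot{J}_u$ is the $(0,1)$-form
induced by $\dot{J}$. By Lemma II.3.6 and Step 3 in the proof of Lemma
II.3.5, the $\zeta_i$ vary smoothly, and the derivative of $\zeta_i$ is
the coefficient of $e^{-\theta s+k_iz/m_i}$ in $\psi$. We claim that
these derivatives can be given arbitrary values $\dot{\zeta}_i$. Then some
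finite dimensional family of deformations maps submersively to the space
of $\zeta$'s, and density follows because $q\neq0$.

Choose $\psi_0$ equal to $\dot{\zeta}_ie^{-\theta s+k_iz/m_i}$ far out on
each end $i$, and zero on the other ends. By \eqref{eqn:zeta}, $D_u\psi_0$
decays at twice the rate of this exponential. Consider $D_u$ on weighted
spaces which impose slightly faster decay than this exponential on each
end $i$. It is Fredholm there, and $D_u\psi_0$ lies in the target.

On each component of $u$ there is an open set, lying away from the orbits
just mentioned, on which the projection of $u$ to $Y$ is an embedding
that misses the rest of $u$ and is transverse to both $\xi$ and the Reeb
field. This is the standard fact behind generic transversality; it
applies because the components are somewhere injective and are not
translates of each other. On such sets $\dot{J}_u$ can be any compactly
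supported form, cf.\ Step 2 in the proof of Lemma II.3.5. By unique
continuation, the forms $\dot{J}_u$ span the weighted cokernel. So we can
solve $D_u(\psi_0+\psi_1)=\dot{J}_u$ with $\psi_1$ in the weighted space.
The field $\psi=\psi_0+\psi_1$ has the required coefficients.
\end{proof}

\end{document}
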